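\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
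\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The torsion congruences; the fixed point method]
{The torsion congruences for $p$-adic $L$-functions of unitary groups;
the fixed point method.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A theorem of Bouganis states that the abelian $p$-adic $L$-functions of
definite unitary groups in $n=1$ or $n=2$ variables satisfy the ``torsion
congruences'', provided that $p$ is unramified in the base field and, for
$n=2$, that a Petersson norm is a $p$-adic unit. We give a short proof of
this theorem, including the construction of the measures. Its only
geometric input is the classical $p$-adic theory of Hilbert modular forms,
and its congruences all come from discarding the free orbits of a
$p$-group. The condition on the Petersson norm turns out to be unnecessary.

\section{Introduction}

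The non-abelian Main Conjecture of \cite{CFKSV} calls for a $p$-adic
$L$-function in the $K_1$ of a localized non-commutative Iwasawa algebra.
For the Tate motive, Ritter and Weiss and, independently, Kakde assembled
such a function from abelian $p$-adic $L$-functions by proving congruences
between them (see \cite{RW,Kakde}). We are concerned with the most basic of
these congruences, for some other motives.

\medskip
\textbf{The torsion congruences:} Fix an odd prime $p$ and a cyclic
extension $F'/F$ of totally real fields, of degree $p$ and unramified
outside $p$. Put $\Gamma=Gal(F'/F)$ and $d=[F:\Q]$. Let $G_F$ be the Galois
group of the maximal abelian extension of $F$ unramified outside $p\infty$,
and let $\ver:G_F\to G_{F'}$ be the transfer. Elements
$\mu\in\Z_p[[G_F]]$ and $\mu'\in\Z_p[[G_{F'}]]$ satisfy the torsion
congruences if
\[
\ver(\mu)\equiv\mu' \mod T,\qquad
T=\Big\{\sum_{\gamma\in\Gamma}x^\gamma : x\in\Z_p[[G_{F'}]]\Big\}.
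\]
The case of the Tate motive is \cite{RW}. Measures of Katz type were
treated by Bouganis \cite{B0}, under hypotheses on class groups, and by Kim
\cite{Kim}, under hypotheses that include one on the relative different.
The theorem that we reprove is \cite[Theorem 1.1]{B}, whose two cases are
made precise in Theorems 7.2 and 7.3 there.

\medskip
\textbf{The general setting:} We identify $\C$ with $\C_p$ and write $\cO$
for the ring of integers of $\C_p$. Let $K/F$ be a CM extension in which
all primes above $p$ split. Let $\Sigma$ be an ordinary CM type and
$\Sigma_p$ the set of $p$-adic places that it induces. Let $\psi$ be a
character of the finite ideles of $K$, with open kernel, such that
$\psi(\alpha)=\prod_{\sigma\in\Sigma}\sigma(\alpha)^{-k}$ for
$\alpha\in K^\times$. We assume $k\geq n$. For a character $\chi$ of $G_F$
of finite order we put $\lambda=\psi\cdot(\chi\circ N_{K/F})$. We fix a
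finite set $S$ of primes of $F$ containing the primes above $p$ and those
at which $K$, $\psi$ or the form $f$ below is ramified. A superscript $S$
removes the Euler factors at $S$. Tate's factor
$\gamma(s,\nu)=\varepsilon(s,\nu)L(1-s,\nu^{-1})/L(s,\nu)$ is formed with
the additive character $\e$ of Section 2 and the self-dual measure.

\emph{An accent always denotes the corresponding object over $F'$.} Thus
$K'=KF'$, $\psi'=\psi\circ N_{K'/K}$, the type $\Sigma'$ is induced from
$\Sigma$, and $S'$ consists of the primes above $S$.

\medskip
\textbf{The case $n=1$:} A finite order character of $U(1)$ can be absorbed
in $\psi$. So we let $L_1(s,\lambda)$ be the Hecke $L$-function, and we put
\[
\gamma_1(s,\lambda)=\prod_{\fp\in\Sigma_p}\gamma(s,\lambda_\fp),\qquad
C_1=(k-1)!.
\]
For $k=1$ this includes elliptic curves with complex multiplication.

\medskip
\textbf{The case $n=2$:} The representation $\pi$ of \cite{B} comes from a
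scalar valued automorphic form on a totally definite quaternion algebra
$D/F$. This is the Jacquet--Langlands transfer \cite{JL} of a Hilbert
newform $f$ of parallel weight two and level prime to $p$. We allow any
such $f$. Write $a(\cdot)$ for its Hecke eigenvalues and $\omega_f$ for its
central character, so that its Euler factors are
$(1-a(\fq)\cN\fq^{-s}+\omega_f(\fq)\cN\fq^{1-2s})^{-1}$, with $\cN$ the
absolute norm. Let $L_2(s,\lambda)$ be the $L$-function of the base change
of $f$ to $K$, twisted by $\lambda$. Put
\[
\gamma_2(s,\lambda)=\prod_{\fp\in\Sigma_p}
\gamma(s,\nu_{1,\fp}\lambda_\fp)\,\gamma(s,\nu_{2,\fp}\lambda_\fp),\qquad
C_2=2\pi\,(k-1)!\,(k-2)!,
\]
where the unramified characters $\nu_{i,\fp}$ send a uniformizer to the
roots of $X^2-a(\fp)X+\omega_f(\fp)\cN\fp$. The base change $f'$ exists by
\cite{L2}. As $p$ is odd, it is cuspidal and transfers to
$D'=D\otimes_FF'$.

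\medskip
\textbf{The Main Theorem:} Let $\Omega_\infty$ and $\Omega_p$ be the CM
periods of $(K,\Sigma)$, recalled in Section 2. Those of $(K',\Sigma')$ are
$\Omega_\infty^p$ and $\Omega_p^p$.

\begin{thm}\label{main}
Let $n=1$ or $2$. Assume that $K$ contains no primitive $p$-th root of
unity, as is the case if $p$ is unramified in $F$.
\begin{enumerate}
\item There is an $\cO$-valued measure $\mu_F$ on $G_F$ such that for all
$\chi$ of finite order
\begin{equation}\label{interp}
\int_{G_F}\chi\,d\mu_F=\Big(\frac{\Omega_p}{\Omega_\infty}\Big)^{nk}C_n^d\;
\frac{L_n^S(s,\lambda)}{\gamma_n(s,\lambda)}\bigg|_{s=0},
\end{equation}
and there is a corresponding measure $\mu_{F'}$. For every
$\Gamma$-invariant locally constant function $\epsilon:G_{F'}\to\Z_p$ we
have
\[
\int_{G_{F'}}\epsilon\,d\mu_{F'}\equiv
\Big(\int_{G_F}\epsilon\circ\ver\,d\mu_F\Big)^p \mod p\cO .
\]
\item Suppose that $\psi$ and, if $n=2$, also $f$ have coefficients in
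$\Q_p$. Then there is $\Omega\in\cO^\times$ such that $\Omega^{-1}\mu_F$
and $\Omega^{-p}\mu_{F'}$ are $\Z_p$-valued. For every such $\Omega$ these
two measures satisfy the torsion congruences.
\end{enumerate}
\end{thm}

Part (2) is the theorem of \cite{B}, without the hypothesis on $(\pi,\pi)$.
The assumption on the coefficients is a standing one in \cite{B}, where the
two measures are likewise divided by a $p$-adic period and by its $p$-th
power. Formula \eqref{interp} is the interpolation formula of
\cite[Theorem 4.1]{B}, with self-dual Haar measures and with the
archimedean constants written out. We have dropped the elementary factor
called $\alpha$ there. Such factors do not matter, because the congruence
that we prove is preserved when the pair $(\mu_F,\mu_{F'})$ is multiplied
by $(x,x^p)$ with $x\in\cO$, or by $(g,\ver g)$ with $g\in G_F$.

\medskip
\textbf{Strategy of the proof:} We write $\mu_F$ as a finite sum of CM
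values of Hilbert modular forms. Over $F'$ the Fourier coefficients of
these forms are sums over $\Gamma$-sets, and modulo $T$ only fixed points
survive. So on the diagonal the form over $F'$ is congruent to the $p$-th
power of the form over $F$. This is the argument of \cite{RW}, which was
carried over to CM values in \cite{B0,B}; see also \cite{TV} for the link
between fixed points and base change. There may be $\Gamma$-fixed CM
classes that do not come from $K$. We need not exclude them, since the same
count shows that they contribute zero.

For $n=2$ the forms are restrictions of Eisenstein series on the orthogonal
group of $K\oplus D$. The use of such CM values for Rankin products goes
back to Shimura \cite{Sh1}, and Hida \cite{Hida} applied it to questions of
integrality. The difficulty is that the series come with weights, given by
the values of a quaternionic form, and we control neither the denominators
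of these weights nor their behaviour under base change. The new step is to
enlarge $D$ by a quadratic space on which a large $p$-group acts freely
away from the origin. Lattices of this kind are a familiar source of theta
series congruent to $1$; see for example \cite{HN}. The enlargement changes
the CM value only by a large power of $p$, but it makes room for a cusp
orthogonal to $D$. At that cusp the weights enter only through the Hecke
eigenvalues of $f$, for which the congruence with $f'$ is immediate.

In this way we dispense with unitary Shimura varieties and their
$q$-expansions, the doubling method, hermitian Siegel series, the Hasse
principle, and any comparison of automorphic forms on $D$ and $D'$. No
result of \cite{B} is used.

\medskip
\textbf{Organization of the article:} Section 2 recalls the $q$-expansion
principle. Section 3 computes the Eisenstein series, and Section 4
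expresses \eqref{interp} through their CM values. The congruences are
proved in Section 5. Section 6 deals with the CM classes, and Section 7
concludes.

\section{Hilbert modular forms and their $p$-adic values.}

\textbf{Notation:} We write $\A$ and $\A_K$ for the finite adeles of $F$
and $K$, and a superscript $p$ for prime-to-$p$ parts of adelic objects.
The ring of integers of $F_p=F\otimes\Q_p$ is $O_p$. The letter $N$ stands
for $N_{K/F}$ or for the reduced norm. Let $\e$ be the character of $\A$
that equals $\exp(2\pi i\Tr_{F/\Q}x)$ on $F$. All additive Haar measures
are self-dual. We write $\one[\,\cdot\,]$ for the indicator of a condition.
We embed $K$ in $F\otimes\C$ by $\Sigma$. For $z\in F\otimes\C$, the
symbols $z^{-k}$ and $|z|^{-2s}$ denote products over the infinite places.

By a modular form we mean a holomorphic Hilbert modular form
$h=\sum_{\beta\in F}a(\beta,h)q^\beta$ of parallel weight, for some
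congruence subgroup of $SL_2(F)$. By strong approximation, the action
$h\mapsto h|g$ of $SL_2(F)$ extends to $SL_2(\A)$.

\medskip
\textbf{The CM point (compare \cite{Hsieh,Kim}):} Write
$K_p=F_p\times F_p$, with the first factor belonging to $\Sigma_p$. Choose
$\delta\in K$ prime to $p$, with $\bar\delta=-\delta$ and
$\mathrm{Im}\,\sigma(\delta)>0$ for $\sigma\in\Sigma$. At $p$ we have
$\delta=(-\rho/2,\rho/2)$ with $\rho\in O_p^\times$. Define an $\A$-basis
of $\A_K$ by
\[
(e_1,e_2)=(\delta,1)\ \text{ away from }p,\qquad
e_1=(0,\rho),\quad e_2=(1,0)\ \text{ at }p .
\]
Then $\binom{\delta}{1}=\varsigma\binom{e_1}{e_2}$ with
$\varsigma\in SL_2(F_p)$. For $h$ of weight $l$ put
\[
\ev(h)=\big((2\pi i)^d\,\Omega_p/\Omega_\infty\big)^l\,
(h|\varsigma^{-1})(\delta),
\]
and extend $\ev$ additively to sums of forms of different weights. We use
the same $\delta$ over $F'$.

\begin{prop}[$q$-expansion principle; \cite{DR,Katz,HT}]\label{qexp}
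Let $h$ be a finite sum of modular forms whose total Fourier expansion has
coefficients in $\cO$.
\begin{enumerate}
\item For $g\in SL_2(\A^p)$, the expansion of $h|g$ has coefficients in
$\cO$.
\item We have $\ev(h)\in\cO$.
\item Let $\sigma$ be a continuous automorphism of $\C_p$ inducing
$x\mapsto x^p$ on the residue field. If $h_1$ is a second such sum and
$a(p\beta,h_1)=\sigma(a(\beta,h))$ for all $\beta$, then
$\ev(h_1)=\sigma(\ev(h))$.
\end{enumerate}
\end{prop}

This holds for every totally real field, whether or not $p$ ramifies in it.
We give the dictionary with \cite[Chapters I and V]{Katz} and \cite{HT}. In
level structures we use $O_F$ in place of the inverse different, to which
it is locally isomorphic.

If $h$ has level $\Gamma(M)$, then $h(Mz)$ has level $\Gamma_{00}(M^2)$. By
the irreducibility of the Igusa tower \cite[\S4]{DR} it is a $p$-adic
modular form over $\cO$, so it takes integral values on all ordinary test
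objects. Part (1) is the case of objects that are prime-to-$p$ isogenous to
the Tate object.

For (2), approximate $\varsigma$ by $g\in SL_2(F)$ and put
$\binom{w_1}{w_2}=g^{-1}\binom{\delta}{1}$. Then
$(h|\varsigma^{-1})(\delta)$ is the value of $h(Mz)$ on the CM lattice
$M^{-1}O_Fw_1+O_Fw_2$ with the level structure $M^{-2}w_2$. At $p$ this
lattice is $M^{-1}O_pe_1\oplus O_pe_2$. Hence the abelian variety is a
canonical lifting, and its formal group, trivialized by $e_2$, does not
depend on $M$ or $g$. The periods $\Omega_\infty\in\C^\times$ and
$\Omega_p\in\cO^\times$ compare a $p$-integral basis of differentials with
the complex coordinates and with this trivialization; we take the products
over $\Sigma$. Tensoring with $O_{F'}$ gives the same data for $K'$, whence
the periods $\Omega_\infty^p$ and $\Omega_p^p$.

Part (3) holds because $\sigma$ carries a canonical lifting to its quotient
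by the canonical subgroup, and this quotient acts on expansions by
$q\mapsto q^p$.

\section{The Eisenstein series.}

Fix a finite quotient $H$ of $G_F$. From now on $\chi:\A^\times\to H$ is
the reciprocity map, so that $\lambda=\psi\cdot(\chi\circ N)$ takes values
in $\C[H]^\times$. Analytic statements are read one character of $H$ at a
time. Let $\lambda_1,\lambda_2$ be the restrictions of $\lambda$ to the two
factors of $K_p^\times$. The $p$-adic avatar of $\psi$ takes unit values.
Hence $\lambda$ takes values in $\cO[H]^\times$ on ideles that are units at
$p$, and
\[
\bu_n(\beta):=\lambda_1(\beta)\,\cN(\beta)^{k-n}\,|\beta|_p^{-n}
\in\cO[H]^\times\qquad(\beta\in F^\times).
\]

Let $S_0$ be the set of primes in $S$ that do not divide $p$. Let $\fc$ be
a large power of their product; in particular $\psi$ is to be trivial on
$U_v:=1+\fc O_{K,v}$ for $v\in S_0$. Put $U_v=O_{K,v}^\times$ for all other
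$v$, and put $U=\prod U_v$ and $U_F=U\cap\A^\times$. These groups and their
local factors are given volume $1$. Let $\varphi^p$ be the characteristic
function of $\prod_{v\notin S}O_{K,v}\times\prod_{v\in S_0}U_v$. A sum
$\sum_c$ always runs over $(\A^p)^\times/U_F^p$. In this section
$t\in\A_K^\times$ is an idele with $t_p=(\tau,1)$.

\medskip
\textbf{The archimedean integrals:} For real $\beta\neq0$, the integral
$\int(x+z)^{-k}|x+z|^{-2s}e^{-2\pi i\beta x}dx$ continues to an entire
function of $s$. Its value at $s=0$ is
$(-2\pi i)^k\beta^{k-1}e^{2\pi i\beta z}/(k-1)!$ if $\beta>0$, and $0$ if
$\beta<0$. We also need the analogue for a real quadratic form $Q$ of
signature $(1,2r-1)$, with $(x,y)=Q(x+y)-Q(x)-Q(y)$; see \cite{Sh2}. Let
$\mathrm{Im}\,Z$ lie in the forward cone, and let $Q(\xi)\ne0$ and
$l\geq r$. Then the following integral is entire in $s$, and
\begin{equation}\label{arch}
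\int Q(x+Z)^{-l}|Q(x+Z)|^{-2s}e^{-2\pi i(x,\xi)}dx\,\Big|_{s=0}
=\frac{(2\pi i)^{2l}\,Q(\xi)^{l-r}\,e^{2\pi i(\xi,Z)}}
{(2\pi)^{r-1}(l-1)!\,(l-r)!}
\end{equation}
if $\xi$ is in the forward cone. Otherwise the value is $0$.

The series below converge for large $\mathrm{Re}(s)$ and continue
meromorphically \cite{L1}. We shall find that only nonsingular Fourier
coefficients occur, and that these are entire in $s$. So the series have no
pole at $s=0$. Their values there are holomorphic and of moderate growth,
hence are modular forms.

\subsection{The case $n=1$}
The series is that of Katz \cite{Katz}. Let $\varphi_1$ be the function on
$F_p$ whose Fourier transform is $\lambda_1(x)\one[x\in O_p^\times]$. Put
$\varphi=\varphi^p\varphi_p$, where
$\varphi_p(x_1,x_2)=\varphi_1(x_1)\lambda_2(x_2)^{-1}
\one[x_2\in O_p^\times]$. Let $E_t(z)$ be the value at $s=0$ of
\[
\frac{\lambda(t)\,C_1^d}{(2\pi i)^{kd}}
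\sum_{(x:y)\in\mathbb{P}^1(F)}(xz+y)^{-k}|xz+y|^{-2s}
\int_{\A^\times}\varphi\big(tc(xe_1+ye_2)\big)\lambda(c)|c|^{2s}d^\times c.
\]
Applying $|\varsigma^{-1}$ replaces $(e_1,e_2)$ by $(\delta,1)$ in this
formula.

\begin{lem}\label{four1}
Put $J(c,\beta)=\int_{\A^p}\varphi^p(tc(\delta+x))\e(\beta x)dx\in\cO$.
Then $E_t$ is a modular form of weight $k$, and
\[
E_t=(-1)^{kd}\lambda_2(\rho)^{-1}\lambda(t^p)\sum_{\beta\gg0}
\one[\beta\in\tau O_p^\times]\,\bu_1(\beta)
\sum_c\lambda(c)J(c,\beta)\,q^\beta .
\]
The sums over $c$ are finite.
\end{lem}

\begin{proof}
The term $(0:1)$ vanishes at $p$. Apply Poisson summation to the terms
$(1:x)$. The factor at $p$ of the $\beta$-th coefficient is
\[
\lambda_1(\tau)\int_{O_p^\times}\int_{F_p}\varphi_1(\tau cx)
\frac{\lambda_1(c)}{\lambda_2(\rho)}\e(\beta x)\,dx\,d^\times c
=\frac{\lambda_1(\beta)}{\lambda_2(\rho)\,|\beta|_p}
\one[\beta\in\tau O_p^\times].
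\]
In particular there is no constant term. Finally $|c|J(c,\beta)$ is the
value of a fixed Schwartz function at $(c,\beta/c)$, which gives the
finiteness.
\end{proof}

\subsection{The case $n=2$}
Put $\omega=\omega_f\cdot\lambda|_{\A^\times}$ and $\nu=N(t)$. Let $\eta$
be the quadratic character of $K/F$. Now put $\varphi=\varphi^p\varphi_p$
with $\varphi_p(x_1,x_2)=(\lambda_1/\lambda_2)(x_2)\one[x_2\in O_p^\times]$.
Our series depends on the following data.
\begin{itemize}
\item A totally positive definite quadratic space $(W,Q_W)$ over $F$, of
dimension $2r\geq4$ and with trivial discriminant character.
\item The characteristic function $\Psi^p$ of a compact open product set in
$W(\A^p)$, whose factor at each $v\notin S$ is a self-dual lattice for
$\nu Q_W$. This means that $\nu Q_W$ is integral on the lattice and that
its bilinear form is unimodular.
\item A compact open $O_p^\times$-stable set $B\subset W(F_p)$ with
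$Q_W(B)\subset\tau O_p^\times$.
\item A vector $u\in W$ with $Q_W(u)=1$.
\end{itemize}
Give $V=K\oplus W$ the form $Q(\alpha,w)=N\alpha-Q_W(w)$, with bilinear
form $(\ ,\ )$. Let $\Psi_p$ be the function on $W(F_p)$ whose Fourier
transform is $\lambda_1(Q_W(w)/\tau)\,|\tau|_p^{-2}\one[w\in B]$. Put
$\Psi=\Psi^p\Psi_p$ and $\Phi(\alpha,w)=\varphi(t\alpha)\Psi(w)$. On the
cone $Q=0$ the function $\Phi$ agrees with a Schwartz function.

The vector $u$ selects a cusp, as follows. The symmetric product
$[x,y]=(xy,\frac12\Tr_{K/F}(x\bar y)u)$ identifies $\mathrm{Sym}_F^2K$ with
$K\oplus Fu$. With $\Delta=-\delta^2$ we have
\[
Q\big(y_2[\delta,\delta]+y_1[\delta,1]+y_0[1,1]\big)=\Delta(y_1^2-4y_0y_2).
\]
So $SL_2$ acts on $V$ by isometries that fix the complement $u^\perp$ of
$u$ in $W$. If $y\in V$ has the coordinates $y_2,y_1,y_0$ modulo $u^\perp$,
put $P_y(z)=y_2z^2+y_1z+y_0$. Let $y^\varsigma\in V(\A)$ be obtained from
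$y$ on replacing $(\delta,1)$ by $(e_1,e_2)$. Put $l=k+r-2$. We define
$E(W,\Psi^p,B,u)$ as the value at $s=0$ of
\begin{multline*}
\lambda(t)\Big(\frac{(2\pi)^{r-1}(l-1)!\,(k-2)!}{(2\pi i)^{2l}}\Big)^{d}
L^S(2s-1,\omega\eta)\\
\times\sum_{y}P_y(z)^{-l}|P_y(z)|^{-2s}
\int_{\A^\times}\Phi(cy^\varsigma)\,\omega(c)|c|^{r-2+2s}d^\times c ,
\end{multline*}
where $y$ runs over generators of the isotropic lines of $V$. Applying
$|\varsigma^{-1}$ replaces $y^\varsigma$ by $y$, and
$P_{(\alpha,w)}(\delta)=\alpha$. Hence
\begin{equation}\label{indep}
\ev E(W,\Psi^p,B,u)\ \text{ does not depend on }u.
\end{equation}

Let $V_0=F[\delta,1]\oplus u^\perp$. It has signature $(1,2r-1)$ and
discriminant character $\eta$. For $x\in V_0$ the vector
$y(x)=[\delta,\delta]+x+\frac{Q(x)}{4\Delta}[1,1]$ is isotropic. For
$\xi\in V_0$ put
\[
J(c,\xi)=\int_{V_0(\A^p)}\Phi^p(c\,y(x))\,\e((x,\xi))\,dx,\qquad
J^*(c,\xi)=\sum_{\fa}\eta(\fa)\,\cN\fa^{\,r-1}J(c/\fa,\xi).
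\]
Here $\fa$ runs over the integral ideals prime to $S$. The sum is finite,
because $J(c,\xi)=0$ unless $c$ lies in a fixed compact subset of $\A^p$.
Both functions are $\cO$-valued. Write
$\Phi^p(c[\delta,\delta]+x+y_0[1,1])
=\int_{\A^p}\tilde\Phi(c,x,b)\e(4\Delta by_0)db$. Replacing $x$ by $x/c$
gives
\begin{equation}\label{J}
J(c,\xi)=|c|^{-2r}\iint\tilde\Phi(c,x,b)\,
\e\Big(\frac{bQ(x)+(x,\xi)}{c}\Big)\,dx\,db .
\end{equation}
Expansions like the following one are well known; see \cite{Shurman}.

\begin{lem}\label{four2}
The function $E(W,\Psi^p,B,u)$ is a modular form of weight $2l$. It equals
\[
\cN(4\Delta)^l\,\frac{\lambda_1(-\rho^2)}{\lambda_2(\rho^2)}\,\lambda(t^p)
\sum_{\xi}\one[\xi^\varsigma\in B]\,\bu_2(Q(\xi))
\sum_c\omega(c)|c|^{r-2}J^*(c,\xi)\;q^{2(\xi,[\delta,1])},
\]
where $\xi\in V_0$ satisfies $Q(\xi)\gg0$ and $(\xi,[\delta,1])\gg0$. Only
finitely many pairs $(\xi,c)$ contribute to each power of $q$.
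\end{lem}

\begin{proof}
At $p$ we have $[e_1,e_1]=((0,\rho^2),0)$, $[e_1,e_2]=(0,\rho u/2)$ and
$[e_2,e_2]=((1,0),0)$. So $x\mapsto x^\varsigma$ maps $V_0(F_p)$ onto
$W(F_p)$, and the lines with $y_2=0$ contribute nothing. The other lines
are spanned by the $y(x)$, and $P_{y(x)}(z)=Q(x+Z)/4\Delta$ with
$Z=2z[\delta,1]$. Letting $Z$ vary in the tube domain of $V_0$, we get an
Eisenstein series on $SO(V)$, to which we apply Poisson summation. The
archimedean factor is \eqref{arch}. The factor away from $p$, multiplied by
$L^S(2s-1,\omega\eta)$, is $\sum_c\omega(c)|c|^{r-2+2s}J^*(c,\xi)$. The
factor at $p$ is
\[
\lambda_1(\tau)\int_{O_p^\times}\frac{\lambda_1}{\lambda_2}(c\rho^2)\,
\lambda_1\lambda_2(c)\,\widehat\Psi_p(\xi^\varsigma/c)\,d^\times c
=\frac{\lambda_1(-\rho^2)}{\lambda_2(\rho^2)}\,
\frac{\lambda_1(Q(\xi))}{|Q(\xi)|_p^2}\,\one[\xi^\varsigma\in B].
\]
So only $\xi$ with $Q(\xi)\neq0$ occur. They lie in a lattice, because
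$\Phi^p(c\,y(x))$ has a lattice of periods in $x$ that is independent of
$c$. It remains to show that $J^*(\cdot,\xi)=\prod_vJ_v^*(\cdot,\xi)$ has
finite support.

Let $v\in S_0$. The phase $bQ(x)+(x,\xi)$ in \eqref{J} has no critical
point, since $Q(x)=0$ and $bx=-\xi$ would force $Q(\xi)=0$. Hence
$J_v(c,\xi)=0$ for small $|c|_v$.

Let $v\notin S$, with uniformizer $\varpi$ and residue field of order
$q_v$. Suppose first that $\e_v$ has conductor $O_v$ and that
$\tilde\Phi_v$ is the characteristic function of
$O_v\times\Lambda\times O_v$ with $\Lambda$ self-dual. This is so for
almost all $v$. For $|a|_v>1$ we have the Gauss integral
\[
\int_\Lambda\e\big(aQ(x)+(x,\xi)\big)dx
=\eta(a)\,|a|_v^{-r}\,\e(-Q(\xi)/a)\,\one[\xi\in a\Lambda].
\]
In \eqref{J} collect the pairs $(c,b)$ with $\min(\ord c,\ord b)=i$. They
contribute to $\sum_jJ_v(\varpi^j,\xi)X^j$ only if $\xi\in\varpi^i\Lambda$.
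With $Y=\eta(\varpi)q_v^rX$, their contribution is then
\[
(q_v^{2r-1}X)^i\Big(1+\sum_{j\geq1}Y^j\int_{O_v^\times}
\e\Big(\frac{-Q(\xi)}{\varpi^{2i+j}b}\Big)db\Big)
=(q_v^{2r-1}X)^i\Big(1-\frac{Y}{q_v}\Big)\sum_{j=0}^{\ord Q(\xi)-2i}Y^j .
\]
Passing from $J_v$ to $J_v^*$ divides by $1-Y/q_v$. What remains is a
polynomial in $X$, equal to $1$ for almost all $v$.

For any $v\notin S$, the function $\Phi_v$ is the characteristic function
of a self-dual lattice for $\nu Q$. Such a lattice splits off a hyperbolic
plane spanned by multiples of $[1,1]$ and of some $y(x_0)$. Translating $x$
by $x_0$ and rescaling $c$, $x$, $Q$ and $\e_v$ brings us to the previous
case. This only multiplies $J_v$, $c$ and $\xi$ by constants, so $J_v^*$
again has finite support.
\end{proof}

\section{Construction of the $p$-adic measure.}

\textbf{The quaternionic form:} Let $n=2$. For a maximal order $R$ of $D$
put $\cU=\prod_{v\notin S_0}R_v^\times\times\prod_{v\in S_0}(1+\fc R_v)$.
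As $\fc$ is large, the transfer of $f$ contains a nonzero function $\bff$
on $D^\times\backslash D(\A)^\times/\cU$. After translating $\bff$ and
conjugating $R$ we may assume $\bff(1)=1$. We do the same over $F'$, with
the same $\fc$. No relation between $(R,\bff)$ and $(R',\bff')$ is needed.

Let $\Psi_D^p$ be the characteristic function of
$\prod_{v\notin S}R_v\times\prod_{v\in S_0}(1+\fc R_v)$. At $p$ we follow
the idea of \cite{HLS} and let $\Psi_{D,p}$ have the Fourier transform
$\lambda_1(Nx)\one[x\in R_p^\times]$. A superscript $1$ denotes elements of
norm one. We give the fibres of $N$ the $D^1(\A)$-invariant measure with
$\vol(\cU^1)=1$, and we put
\[
\ba(y)=\int_{Nx=y}\Psi_D(x)\bff(x)\,dx\qquad(y\in\A^\times).
\]
Each local integral acts on $\bff$ by a scalar $\ba_v(y_v)$, so
$\ba=\prod\ba_v$. For $v\notin S$ this scalar is the Hecke eigenvalue
$a(y_vO_v)$. For $v\in S_0$ it is $\one[y_v\in1+\fc O_v]$. At $p$ the
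integral preserves the spherical line, because $\Psi_{D,p}$ is invariant
under conjugation by $R_p^\times$.

Let the $x_i$ represent the finite set
$D^1\backslash\{x\in D(\A):Nx=\nu\}/\cU^1$, and put
$f_i=\bff(x_i)/\#(D^1\cap x_i\cU x_i^{-1})$. Every totally positive
$\beta\in F$ is a norm from $D$. So for $c\in\A^\times$ and any right
$\cU^1$-invariant Schwartz function $\Psi$, unfolding gives
\begin{equation}\label{unfold}
\int_{Nx=\nu c^2\beta}\Psi(x)\bff(x)\,dx
=\omega_f(c)\sum_if_i\sum_{w\in D,\ Nw=\beta}\Psi(cwx_i).
\end{equation}
The function $\Psi_i(w)=\Psi_D(wx_i)$ on $W=(D,N)$ is of the kind
considered in Section 3.2, with $B_i=\tau R_p^\times x_i^{-1}$. We put
$E_i=E(D,\Psi_i^p,B_i,1)$.

\medskip
\textbf{The zeta integral:} For $x\in\A_K^\times$ put
\[
\Xi_s(x)=\begin{cases}\varphi(x)\lambda(x)|x|_K^s & (n=1),\\
L^S(2s-1,\omega\eta)\,\ba(Nx)\,\varphi(x)\lambda(x)|x|_K^s & (n=2).
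\end{cases}
\]
This function is $U$-invariant.

\begin{lem}\label{zeta}
We have $\int_{\A_K^\times}\Xi_s(x)d^\times x
=L_n^S(s,\lambda)/\gamma_n(s,\lambda)$.
\end{lem}

\begin{proof}
The factors at $S_0$ equal $1$. For $n=1$ the factor at $p$ is
$\gamma_1(s,\lambda)^{-1}$, by Tate's local functional equation, and the
other factors are the Euler factors.

Let $n=2$. The substitution $y=x_1x_2$ turns the factor at $p$ into
$\int\ba_p(y)\lambda_1(y)|y|^sd^\times y$. This is the Godement--Jacquet
integral of $\Psi_{D,p}$ against the spherical matrix coefficient twisted
by $\lambda_1$. The dual integral of $\widehat\Psi_{D,p}$ equals $1$, so
the local functional equation \cite{GJ} gives $\gamma_2(s,\lambda)^{-1}$.
For $\fq\notin S$ put $b=\omega_f(\fq)\cN\fq$ and $P(X)=1-a(\fq)X+bX^2$.
The split and the inert case follow respectively from the identities
\[
\sum_{i,j\geq0}a(\fq^{i+j})X^iY^j=\frac{1-bXY}{P(X)P(Y)},\qquad
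\sum_{i\geq0}a(\fq^{2i})X^{2i}=\frac{1+bX^2}{P(X)P(-X)} .\qedhere
\]
\end{proof}

\textbf{The partial values:} Put $\cY=\A_K^\times/\A^\times U$. Let $\cX$
be the cokernel of $K^\times/F^\times\to\cY$; it is finite. The kernel
embeds by $\alpha\mapsto\alpha/\bar\alpha$ in the roots of unity of $K$, so
its order $w_K$ is prime to $p$. Define
\[
\cL(t)=\Big(\frac{\Omega_p}{\Omega_\infty}\Big)^{nk}C_n^d
\sum_{\alpha\in K^\times/F^\times}\int_{\A^\times}\Xi_s(\alpha ct)\,
d^\times c\ \bigg|_{s=0}.
\]
This depends only on the class of $t$ in $\cX$, and every class has a
representative with $t_p=(\tau,1)$. We compare with the definitions of
Section 3, using \eqref{unfold} with $\beta=N\alpha$ when $n=2$. We find
that the value at $s=0$ exists and that
\begin{equation}\label{cm}
\cL(t)=\ev(E_t)\quad(n=1),\qquad \cL(t)=\sum_if_i\ev(E_i)\quad(n=2).
\end{equation}
By Lemma \ref{zeta}, each character of $H$ sends the element
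\begin{equation}\label{mu}
\mu_H:=w_K^{-1}\sum_{t\in\cX}\cL(t)\in\C[H]
\end{equation}
to the right hand side of \eqref{interp}. So the $\mu_H$ are compatible,
and they define a distribution $\mu_F$ satisfying \eqref{interp}.

\section{Congruences between Eisenstein series.}

\textbf{Counting fixed points:} Let $H'$ be a $\Gamma$-stable finite
quotient of $G_{F'}$. Take $H$ so large that $\ver$ induces a map
$H\to H'$. In this section $T$ is the ideal of traces in $\cO[H']^\Gamma$.
It has an $\cO$-basis consisting of the sums over the free orbits in $H'$
and of the elements $pg$ with $g\in H'$ fixed. Define
\[
\Fr:\cO[H]\to\cO[H']^\Gamma,\qquad
\Fr\Big(\sum n_g\,g\Big)=\sum n_g^p\,\ver(g).
\]
Modulo $T$ this is a ring homomorphism.

Let $Z'$ be a $\Gamma$-set with set of fixed points $Z$. For functions
$A':Z'\to\cO[H']$ and $A:Z\to\cO[H]$ we write $A'\sim A$ if $A'$ is
$\Gamma$-equivariant and
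\[
A'(z)\equiv\Fr A(z)\mod T\qquad\text{for all }z\in Z .
\]
When $Z'$ is a point this is a relation between elements. For example
$x^p\sim x$ for $x\in\cO$, and $x\sim x$ for $x\in\Z_p$. The transfer
corresponds to the inclusion of ideles. So away from $p$ we have
$\lambda'\sim\lambda$, and similarly for $\omega$, $\eta$, $|\cdot|$, $\e$
and $\varphi^p$. Also $\bu_n'\sim\bu_n$. For modular forms of equal weight,
$h'\sim h$ refers to their Fourier coefficients, as functions on $F'$ and
on $F$.

\begin{lem}\label{fix}
\begin{enumerate}
\item The relation $\sim$ is preserved by products. If $A'\sim A$ and both
have finite support, then $\sum_{Z'}A'\sim\sum_ZA$.
\item Let $M$ be a nondegenerate quadratic space over $F$. If $A'\sim A$
are Schwartz functions on $M({\A'}^p)$ and $M(\A^p)$, then
$\int A'\sim\int A$.
\item If $h'\sim h$ are modular forms, then $\ev'(h')\sim\ev(h)$. Moreover
$a(\beta,h'|g)\sim a(\beta,h|g)$ as functions on $F'\times SL_2({\A'}^p)$
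and $F\times SL_2(\A^p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A free orbit contributes a trace.

(2) Take a lattice $\Lambda\subset M(\A^p)$ so small that $A$ and $A'$ are
periodic under $\Lambda$ and $\Lambda'=\Lambda\otimes_{O_F}O_{F'}$. As $p$
is invertible on $\Lambda'$, the fixed points of $M({\A'}^p)/\Lambda'$ form
$M(\A^p)/\Lambda$. As $F'/F$ is unramified outside $p$, we have
$\vol(\Lambda')=\vol(\Lambda)^p$. Now apply (1).

(3) Write $h=\sum_{g\in H}h_g\,g$ and put $\Fr h=\sum h_g^p\ver(g)$. Let
$h''$ be the restriction of $h'$ to the diagonal. Then $h''$ and $\Fr h$
are modular forms over $F$ of the same weight. Modulo $T$ we have
\[
a(p\beta,h'')=\sum_{\Tr_{F'/F}\beta'=p\beta}a(\beta',h')\equiv a(\beta,h'),
\qquad a(p\beta,\Fr h)\equiv\Fr a(\beta,h).
\]
So for integral $h$ and integral equivariant $h'$, the relation $h'\sim h$
says exactly that $h''-\Fr h$ has coefficients in $T$. Apply Proposition
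\ref{qexp} to the coordinates of $h''-\Fr h$ in a basis of $T$. Since
$\ev(h'')=\ev'(h')$ and $\ev(\Fr h)=\Fr\ev(h)$, we get the first claim. For
the second, $a(\beta,h'|g)$ and $a(\beta,h|g)$ are integral by Proposition
\ref{qexp}(1), and the former is equivariant. For $g\in SL_2(\A^p)$ the
form $(h'|g)''-\Fr(h|g)=(h''-\Fr h)|g$ has coefficients in $T$, as
required.
\end{proof}

Part (1) applies to our sums over $c$ and $\fa$. Indeed, a fixed class $c$
or a fixed ideal $\fa$ over $F'$ comes from $F$, because $F'/F$ is
unramified outside $p$ and the groups $U_v'$ for $v\in S_0$ have pro-order
prime to $p$.

Call $t\in\A_{K'}^\times$ \emph{special} if $t^p$ lies in
$(\A_K^p)^\times$ and $t_p=(\tau,1)$ with $\tau O_p'$ stable under
$\Gamma$. Call a special $t$ \emph{extraneous} if $\tau{O_p'}^\times$ does
not meet $F_p$.

\begin{thm}\label{cong}
For all $t\in\A_K^\times$ we have $\cL(t)\in\cO[H]$ and
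$\cL'(t)\sim\cL(t)$. If $t\in\A_{K'}^\times$ is extraneous, then
$\cL'(t)\sim0$.
\end{thm}

We may assume that $t$ is special. The proof of integrality will apply to
any base field, and in particular to all values of $\cL'$. The function
$\cL'$ is equivariant, because $\Xi_s'$ is. So $\cL'(t)$ is
$\Gamma$-invariant for special $t$.

\begin{proof}[Proof for $n=1$]
By Lemma \ref{four1} the form $E_t$ is integral. By Lemma \ref{fix}(2) we
have $J'\sim J$. So $E_t'\sim E_t$ if $t\in\A_K^\times$. If $t$ is
extraneous, then $E_t'$ is equivariant and has no term with $\beta\in F$,
so $E'_t\sim0$. We conclude by \eqref{cm}, Proposition \ref{qexp}(2) and
Lemma \ref{fix}(3).
\end{proof}

\begin{proof}[Proof for $n=2$]
\emph{Step 1: enlarging $D$.} Let $C$ be the group of $p^j$-th roots of
unity, and put $m=(p-1)p^{j-1}$. Give $W_m=K\otimes_\Q\Q(C)$ the quadratic
form $\Tr_{\Q(C)/\Q}(x\bar x)$, where the bar acts on both factors. It
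comes from a definite hermitian form of even rank $m$ over $K$. So it has
dimension $2m\geq4$ and trivial discriminant character, and it represents
$1$ by the Hasse--Minkowski theorem. The lattice
$\Lambda=O_K\otimes\Z[C]$ is self-dual outside $S$.

The group $C$ acts on $W_m$ by isometries, and $\zeta-1$ divides $p$ for
$1\neq\zeta\in C$. So $C$ acts freely on the nonzero elements of $W_m$. It
also acts freely on the nonzero elements of any quotient of $W_m(\A^p)$ by
a $C$-stable lattice.

Let $\Lambda_t\subset W_m(\A^p)$ be $(t^p)^{-1}$ times the closure of
$\Lambda$, and let $\Lambda_p$ be the closure of $\Lambda$ in $W_m(F_p)$.
Choose $e$ with $p^{2e}\in p\tau O_p$. For $u\in D\oplus W_m$ of norm $1$
put
\[
E_i^u=\vol(\Lambda_t)^{-1}\,E\big(D\oplus W_m,\
\Psi_i^p\otimes\one_{\Lambda_t},\ B_i\times p^e\Lambda_p,\ u\big).
\]
Here $r=m+2$. We claim that for $u=1\in D$ the Fourier expansions satisfy
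\begin{equation}\label{stable}
E_i^1\equiv E_i\mod p^j .
\end{equation}
In this case $W_m$ is an orthogonal summand of $V_0$, and the terms in
Lemma \ref{four2} are $C$-invariant. So modulo $p^j$ only those $\xi$
survive whose component in $W_m$ is zero. For such $\xi$ we compute
$J(c,\xi)$ by integrating first over $W_m(\A^p)$. The integrand is
$C$-invariant and supported in $c^{-1}\Lambda_t$. Every $C$-stable
sublattice of $c^{-1}\Lambda_t$ has index $\equiv1\bmod p^j$. So the
integral is congruent to the value at $0$ multiplied by
$\vol(c^{-1}\Lambda_t)=|c|^{-2m}\vol(\Lambda_t)$. The two expansions now
differ only by powers of $|c|^m$, $\cN\fa^m$ and $\cN(4\Delta)^m$. These
are $\equiv1\bmod p^j$, which proves \eqref{stable}.

Now choose $u\in W_m$ and put $\cE=\sum_if_iE_i^u$. By \eqref{indep},
\eqref{stable} and Proposition \ref{qexp}(2) we have
$\ev(E_i^u)=\ev(E_i^1)\equiv\ev(E_i)\bmod p^j$. The $f_i$ may have
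denominators, but they do not depend on $j$. So \eqref{cm} gives, for large
$j$,
\begin{equation}\label{approx}
\cL(t)-\ev(\cE)\in p\,\cO[H].
\end{equation}
Over $F'$ we use the same $j$, $e$ and $u$, with $j$ and $e$ large enough
for both fields.

\emph{Step 2: the expansion of $\cE$.} Consider the theta series of weight
two
\begin{equation}\label{theta}
\theta=\sum_if_i\sum_{w\in D}\Psi_i^p(w)\one[w\in B_i]\,q^{Nw}
=\omega_f(\tau)\sum_{\beta\gg0}\one[\beta\in\tau O_p^\times]\,
\ba^p(\nu\beta)\,q^\beta .
\end{equation}
The second equality is \eqref{unfold} for
$\Psi_D^p\otimes\one_{\tau R_p^\times}$. It shows that $\theta$ has
coefficients in $\cO$.

The group $SL_2(\A^p)$ acts on theta series through the Weil representation
on the functions $\Psi^p$ (see \cite{Weil} and \cite[\S1]{JL}). Upper
unipotent matrices multiply $\Psi^p$ by the functions $\e(bN(x))$. Diagonal
matrices send it to $|a|^2\Psi^p(ax)$. The Weyl element sends it to
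$(-1)^d$ times its Fourier transform, since the number of finite places
where $D$ ramifies has the parity of $d$. Hence
\[
\sum_if_i\sum_{\substack{w\in D\\Nw=\beta}}\one[w\in B_i]
\int_{D(\A^p)}\Psi_i^p(x)\,\e\Big(\frac{bQ(x)+(x,w)}{c}\Big)dx
=(-1)^d|c|^2\,a(\beta,\theta|g_{c,b}),
\]
where $g_{c,b}$ is the value of a fixed element of $SL_2(\Z[b,c,c^{-1}])$,
a product of three such matrices.

Because $u\in W_m$, we now have an orthogonal sum $V_0=V_1\oplus D$ with
$V_1\subset K\oplus W_m$. The function $\tilde\Phi$ belonging to $E_i^u$
factors as $\tilde\Phi_1\otimes\Psi_i^p$, where $\tilde\Phi_1$ is the
partial Fourier transform of $\varphi^p(t\,\cdot)\otimes\one_{\Lambda_t}$.
Write $\xi=\xi_1+w$. Multiply \eqref{J} by $f_i\one[w\in B_i]$, and sum
over $i$ and over the $w$ of norm $\beta$. The result is
\[
I(c,\xi_1,\beta)=(-1)^d|c|^{2-2r}\iint\tilde\Phi_1(c,x,b)\,
\e\Big(\frac{bQ(x)+(x,\xi_1)}{c}\Big)\,a(\beta,\theta|g_{c,b})\,dx\,db,
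\]
an integral over $V_1(\A^p)\times\A^p$. Form $I^*$ from $I$ as $J^*$ was
formed from $J$. Lemma \ref{four2} becomes
\begin{multline}\label{final}
\cE=\frac{\cN(4\Delta)^l\,\lambda_1(-\rho^2)\,\lambda(t^p)}
{\vol(\Lambda_t)\,\lambda_2(\rho^2)}
\sum_{\xi_1,\beta}\one[\xi_1^\varsigma\in p^e\Lambda_p]\,
\bu_2(Q(\xi_1)-\beta)\\
\times\sum_c\omega(c)|c|^mI^*(c,\xi_1,\beta)\,q^{2(\xi_1,[\delta,1])}.
\end{multline}
Here $\xi_1\in V_1$ and $\beta\in F$ are such that $\beta$,
$Q(\xi_1)-\beta$ and $(\xi_1,[\delta,1])$ are totally positive. The
quaternionic form now enters only through $\theta$. By Proposition
\ref{qexp}(1) all terms of \eqref{final} are integral. So
$\cL(t)\in\cO[H]$, by Proposition \ref{qexp}(2) and \eqref{approx}.

\emph{Step 3: base change.} The Hecke eigenvalues of $f'$ are
$\Gamma$-invariant, and $a'(\fq^iO_{F'})\equiv a(\fq^i)^p\bmod p$ for
$\fq\notin S$. For $\fq$ split in $F'$ this is an equality. For $\fq$ inert
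it reads $\sum_hx^{ph}y^{p(i-h)}\equiv(\sum_hx^hy^{i-h})^p$, where
$x,y\in\cO$ are the roots of the Hecke polynomial. So
${\ba'}^p\sim\ba^p$. By \eqref{theta} we get $\theta'\sim\theta$ if
$t\in\A_K^\times$, and $\theta'\sim0$ if $t$ is extraneous. By Lemma
\ref{fix}(3) the same holds for the functions $a(\beta,\theta|g_{c,b})$.

Every other ingredient of \eqref{final} over $F'$ is obtained by base
change from $F$, and is related by $\sim$ to its counterpart. For
$\tilde\Phi_1$ this is Lemma \ref{fix}(2). Parts (2) and (1) of that lemma
now give $\cE'\sim\cE$ in the first case and $\cE'\sim0$ in the second. We
conclude by Lemma \ref{fix}(3) and \eqref{approx}, since
$p\,\cO[H']^\Gamma\subset T$.
\end{proof}

\section{The CM classes.}

\subsection{The classes fixed by $\Gamma$}

\begin{lem}\label{classes}
We have $w_{K'}\equiv w_K\bmod p$. The map $\cX\to{\cX'}^\Gamma$ is
injective, and every fixed class outside its image has an extraneous
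representative.
\end{lem}

\begin{proof}
The group $\cY'$ is a direct sum of groups $\cY_v'$, indexed by the primes
$v$ of $F$. For $v\notin S$, the group $\cY'_v$ is free on the primes of
$F'$ above $v$ if $v$ splits in $K$, and is trivial otherwise. So
${\cY_v'}^\Gamma=\cY_v$. The same holds for $v\in S_0$, by Hilbert's
Theorem 90 and because $U'_v$ has pro-order prime to $p$. At $p$ the class
of $(\tau,1)$ is the ideal $\tau O_p'$. Thus $\cY$ injects into
${\cY'}^\Gamma$, and the remaining fixed elements have extraneous
representatives.

Put $A=K^\times/F^\times$. By Hilbert's Theorem 90 we have ${A'}^\Gamma=A$.
So $\ker(A\to\cY)$ is the group of fixed points of $\ker(A'\to\cY')$. This
gives $w_{K'}\equiv w_K\bmod p$, and hence $p\nmid w_{K'}$. Squaring on
$A'$ factors through ${K'}^\times$, by $\alpha\mapsto\alpha/\bar\alpha$. So
$H^1(\Gamma,A')$ is killed by $2$ as well as by $p$, and it vanishes. Since
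$\ker(A'\to\cY')$ has order prime to $p$, we obtain
${\cX'}^\Gamma={\cY'}^\Gamma/A$. The lemma follows.
\end{proof}

\subsection{The reciprocity law}
This is needed only to descend the coefficients to $\Z_p$.

\begin{lem}\label{recip}
Under the hypothesis of Theorem \ref{main}(2) there is
$\kappa\in\Z_p^\times$ such that $\sigma(\mu_F)=\kappa\mu_F$ and
$\sigma(\mu_{F'})=\kappa^p\mu_{F'}$ for all $\sigma$ as in Proposition
\ref{qexp}(3).
\end{lem}

\begin{proof}
We let $\sigma$ act on $\C[H]$ through the coefficients. For $n=1$ put
$\omega_f=1$. For $n=2$ we can take $\bff$, and hence the $f_i$, to have
values in $\Q_p$, because its Hecke eigenvalues lie in $\Q_p$.

In the expansions of $E_t$ and $E_i$, every factor other than $J$ is fixed
by $\sigma$. The integral $J(c,\xi)$ is a rational combination of values of
$\e$ on $\A^p$, multiplied by the volume of a fixed lattice. These values
are roots of unity of order prime to $p$, and the volume is the square root
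of a rational $p$-adic unit. So $\sigma J(c,\xi)=\pm J(c,p\xi)$. The sign
is independent of $\sigma$, $t$, $i$, $c$ and $\xi$. It is the same over
$F'$, where the volume is raised to the $p$-th power.

Now replace $t$ by $t_1=t\cdot(p^n,1)$. This changes nothing away from $p$.
For $n=1$ it multiplies the set $\tau O_p^\times$ by $p$. For $n=2$ we
replace $x_i$ by $p_px_i$, where $p_p$ is the image of $p$ in $F_p^\times$.
This multiplies $B_i$ by $p$ and $f_i$ by $\omega_f(p_p)$. We have
$\chi(p_p)=1$, as $p$ is totally positive and a unit outside $p$. Hence
$\bu_n(p^n\beta)=(\psi(p,1)p^{dk})^n\,\bu_n(\beta)$. By \eqref{cm} and
Proposition \ref{qexp}(3) we obtain
\[
\sigma\cL(t)=\kappa\,\cL(t_1),\qquad
\kappa^{-1}=\pm\,\omega_f(p_p)\big(\psi(p,1)\,p^{dk}\big)^n\in\Z_p^\times .
\]
The formula shows that $\kappa'=\kappa^p$. Now sum over $t\in\cX$.
\end{proof}

\section{Proof of the torsion congruences.}

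\begin{proof}[Proof of Theorem \ref{main}]
The integers $w_K$ and $w_{K'}$ are prime to $p$. So \eqref{mu} and Theorem
\ref{cong} show that $\mu_F$ and $\mu_{F'}$ are $\cO$-valued measures.
Consider the sum \eqref{mu} over $\cX'$. The free $\Gamma$-orbits
contribute traces. By Lemma \ref{classes} and Theorem \ref{cong}, so do the
fixed classes outside $\cX$, while $\cL'(t)\sim\cL(t)$ for $t\in\cX$. Also
$w_{K'}^{-1}\sim w_K^{-1}$. Hence
\begin{equation}\label{result}
\mu_{H'}\sim\mu_H .
\end{equation}
A $\Gamma$-invariant function $\epsilon:H'\to\Z_p$, extended linearly, maps
traces into $p\cO$. It also satisfies
$\epsilon(\Fr x)\equiv\epsilon(\ver x)^p\bmod p$. This proves (1).

For (2), choose a unit $\Omega$ in the ring of Witt vectors of
$\overline{\mathbb{F}}_p$ with $\sigma(\Omega)=\kappa\Omega$. By Lemma
\ref{recip}, the measures $\Omega^{-1}\mu_F$ and $\Omega^{-p}\mu_{F'}$ are
fixed by all $\sigma$. These $\sigma$ generate a dense subgroup of
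$Gal(\overline{\Q}_p/\Q_p)$, whose fixed field in $\C_p$ is $\Q_p$. So both
measures are $\Z_p$-valued.

Let $\Omega$ be any unit with this last property. By \eqref{result} we have
$\Omega^{-p}\mu_{H'}\sim\Omega^{-1}\mu_H$, and on $\Z_p[H]$ the maps $\Fr$
and $\ver$ agree modulo $p$. So
$\Omega^{-p}\mu_{H'}-\ver(\Omega^{-1}\mu_H)$ is an invariant element of
$\Z_p[H']$ whose coefficients at the fixed elements of $H'$ are divisible
by $p$. It is therefore a trace in $\Z_p[H']$. This holds for every $H'$,
and $\Z_p[[G_{F'}]]$ is compact. Hence
\[
\ver(\Omega^{-1}\mu_F)\equiv\Omega^{-p}\mu_{F'}\mod T .\qedhere
\]
\end{proof}

\textbf{Remark:} The proof of \eqref{result} is unchanged if $G_F$ is
replaced by the ray class group of conductor $\mathfrak{n}p^\infty$, as in
\cite[\S7.1]{B}; one takes $\fc$ divisible by $\mathfrak{n}$. So for these
groups too, part (1) holds, and the torsion congruences hold whenever the
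two normalized measures are $\Z_p$-valued.

\end{document}
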